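\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\tmax}{T_{\max}}
\newcommand{\La}{\Lambda^\alpha}
\newcommand{\NN}{\mathcal N}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dds}{\frac{\mathrm{d}}{\mathrm{d}s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{No critical mass and a sharp Osgood condition for aggregation equations with fractional diffusion}
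\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study the Cauchy problem for
\begin{align}\label{eq:abstract}\tag{$\star$}
  u_t + (-\Delta)^{\alpha/2} u = \nabla\cdot(u\, K*u) \qquad \text{in } \R^n\times(0,\infty),
\end{align}
where $n\ge1$, $\alpha\in(0,2)$ and $K$ is an odd kernel of size $|x|^{1-\alpha}L(|x|)$.
For constant $L$, diffusion and attraction are balanced as in the planar Keller--Segel system, whose solutions blow up above a critical mass.

We prove that \eqref{eq:abstract} has no critical mass: for constant $L$, all solutions are global and decay like $t^{-n/\alpha}$.
We also locate the actual threshold for blow-up.
Under mild monotonicity assumptions on $L$, all solutions are globally bounded if $\int_0^1\frac{\mathrm dr}{rL(r)}=\infty$,
whereas for attractive kernels the convergence of this integral leads to finite-time blow-up at every mass level.
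Finally, we obtain global boundedness for large data in the fully parabolic one-dimensional Keller--Segel system with $\alpha=1$.

Following a strategy of Cao and Fuest, we combine an $\eps$-regularity criterion with an estimate for a mass accumulation function. \\
\textbf{Key words:} aggregation; chemotaxis; fractional diffusion; critical mass; Osgood condition \\
\textbf{AMS Classification (2020):} 35B33 (primary); 35B44, 35B45, 35R11, 92C17 (secondary)
\end{abstract}

\section{Introduction}
The aggregation equation
\begin{align}\label{system}
  \begin{cases}
    u_t + \La u = \nabla\cdot(u\,K*u) & \text{in } \R^n\times(0,T),\\
    u(\cdot,0)=u_0 & \text{in } \R^n,
  \end{cases}
\end{align}
models a population of density $u$ whose members perform L\'evy flights and interact through the force $-K$.
Here $n\ge1$ and $\La=(-\Delta)^{\alpha/2}$, so that
\[
  \La f(x)=c_{n,\alpha}\,\mathrm{p.v.}\!\int_{\R^n}\frac{f(x)-f(y)}{|x-y|^{n+\alpha}}\dd y \qquad\text{for } \alpha\in(0,2).
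\]
If $-K*u$ is the gradient of a chemical produced by the population, then \eqref{system} is a parabolic--elliptic Keller--Segel system with fractional diffusion (see \cite{Esc}).

Which of the two mechanisms prevails depends on the singularity of $K$. The model case is
\begin{align}\label{power}
  K(x)=\frac{x}{|x|^\gamma}\qquad\text{near } x=0 .
\end{align}
For $\gamma<\alpha$, diffusion dominates and solutions are global (\cite{Esc}, \cite{LR2}, \cite{LS}).
For $\gamma>\alpha$, finite-time blow-up has been detected both when $\gamma=1$ (\cite{LR1}, \cite{BKL}, \cite{BC}) and for more singular kernels (\cite{BK}, \cite{LS}).

This leaves the \emph{fair competition} line $\gamma=\alpha$, on which the scaling $u\mapsto\lambda^nu(\lambda x,\lambda^\alpha t)$ preserves the equation with homogeneous kernel as well as the mass.
Its endpoint $\alpha=2$ includes the planar Keller--Segel system, where a critical mass separates global existence from blow-up (\cite{BDP}).
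For $\alpha<2$, global existence is known if the mass is small: see \cite{BC} for $n=\alpha=1$, \cite{LR2} for $n\ge2$, $\alpha=1$ and $K=-\nabla e^{-|x|}$, and \cite{LS}, \cite{Sal} for homogeneous kernels.

For $n=\alpha=1$, Bournaveas and Calvez \cite{BC} conjectured that large masses blow up.
In that case, however, a primitive of $u$ solves the critical Burgers equation, which is globally regular (\cite{KNS}),
and Burczak and Granero-Belinch\'on \cite{BG1} used this connection to disprove the conjecture on the circle.
The reduction is tied to $n=\alpha=1$, and we are not aware of a result for large masses at any other point of the line with $\alpha<2$. We therefore ask:
\begin{center}
  \emph{Is there a critical mass for some $\alpha<2$?\\
  If not, how singular does $K$ have to be in order to cause blow-up?}
\end{center}

We answer both questions for all $n\ge1$ and $\alpha\in(0,2)$. Let $L\colon(0,\infty)\to(0,\infty)$ be such that
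\begin{align}\label{L}
  L \text{ is nonincreasing and } r\mapsto r^\sigma L(r) \text{ is nondecreasing for some } \sigma\in(0,\min\{1,2-\alpha\}).
\end{align}
We assume that $K\in C^1(\R^n\setminus\{0\};\R^n)$ satisfies
\begin{align}\label{K}
  K(-x)=-K(x),\qquad |K(x)|+|x||\nabla K(x)|\le |x|^{1-\alpha}L(|x|),\qquad \sup_{|x|\ge1}|K(x)|<\infty,
\end{align}
where the last condition is automatic for $\alpha\ge1$, and that
\begin{align}\label{data}
  0\le u_0\in L^1(\R^n)\cap L^\infty(\R^n)\qquad\text{with}\qquad M\defs\int u_0>0 .
\end{align}
By a \emph{solution} on $[0,T)$ we mean a nonnegative, narrowly continuous $u\in L^\infty_{\mathrm{loc}}([0,T);L^1\cap L^\infty)$ with $u(\cdot,0)=u_0$ and
\begin{align}\label{weak}
  \ddt\int\varphi u=\int\big(\varphi_t-\La\varphi-\nabla\varphi\cdot K*u\big)u
  \qquad\text{for all }\varphi\in C^{2,1}_b .
\end{align}
In particular, the mass is conserved.

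Our strategy comes from the work of Cao and Fuest \cite{CF}, who rule out a critical mass for a range of one-dimensional quasilinear Keller--Segel systems.
They observe that the mass need only be small on short intervals.
They then obtain this local smallness for large data from a scalar equation for the mass accumulation function $\int_0^xu$.
For \eqref{system} there is in general no closed equation of this kind, but there is a useful inequality for a smoothed mass accumulation function. We set
\begin{align}\label{w}
  \Phi(y)\defs\big(1+(|y|-1)_+^4\big)^{-\frac\alpha4},\quad
  w(x,r,t)\defs\int\Phi\Big(\frac{y-x}{r}\Big)u(y,t)\dd y,\quad
  Q(r,t)\defs\sup_{x\in\R^n}w(x,r,t).
\end{align}
Thus $w$ is nondecreasing in $r$, and it lies between $M$ and the mass in the ball of radius $r$ around $x$.

\paragraph{A local mass criterion.}
The first step is a counterpart of \cite[Proposition~1.1]{CF}.
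\begin{prop}\label{prop:crit}
  Suppose \eqref{L}--\eqref{data}. Then \eqref{system} has a unique solution on a maximal interval $[0,\tmax)$, and this solution is unbounded if $\tmax<\infty$.

  Furthermore, there are $\eps,\eta>0$, depending only on $n,\alpha,\sigma$, with the following property.
  If $r>0$ and $t_*\in[0,\tmax)$ are such that
  \begin{align}\label{eq:crit}
    L(r)Q(r,t)\le\eps\quad\text{for all }t\in[t_*,\tmax)
    \qquad\text{and}\qquad
    \|u(\cdot,t_*)\|_\infty\le\frac{\eta}{r^nL(r)},
  \end{align}
  then $\tmax=\infty$ and $\|u(\cdot,t)\|_\infty\le\frac{\eta}{r^nL(r)}$ for all $t\ge t_*$.
\end{prop}

\paragraph{Boundedness under an Osgood condition.}
The following heuristic indicates when \eqref{eq:crit} can be expected.
A cluster of mass $m$ and diameter $r$ needs a time of order $r^\alpha/(mL(r))$ to shrink to half its size.
Meanwhile, its members jump out of reach at a rate of order $r^{-\alpha}$.
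Each halving thus costs a mass of order $1/L(r)$, however large $m$ is, and a collapse should be impossible if these costs are not summable.
Lemma~\ref{lm:step} makes this precise and leads to our main result.
\begin{theorem}\label{th:gb}
  Suppose \eqref{L}--\eqref{data} and
  \begin{align}\label{osgood}
    \int_0^1\frac{\mathrm dr}{rL(r)}=\infty .
  \end{align}
  Then $\tmax=\infty$ and $\sup_{t>0}\|u(\cdot,t)\|_\infty<\infty$.
\end{theorem}

\paragraph{The fair competition case.}
Constant functions $L$ satisfy \eqref{osgood}, so there is no critical mass for any $\alpha<2$. In fact, every solution disperses.
\begin{theorem}\label{th:fair}
  There is $C=C(n,\alpha)>0$ such that if \eqref{K} holds with $L\equiv A$ for some $A>0$, then for all data as in \eqref{data},
  \[
    \|u(\cdot,t)\|_\infty\le A^{-1}e^{C(1+AM)}\,t^{-\frac n\alpha}\qquad\text{for all }t>0 .
  \]
\end{theorem}
This removes the smallness conditions on the mass for $K=-\nabla e^{-|x|}$, $\alpha=1$, and for $K=x/|x|^\alpha$, $\alpha\in[1,2)$.
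For $\alpha<1$, the latter kernel grows at infinity. It is covered after a smooth truncation, with a bound independent of the truncation radius.

\paragraph{Blow-up when the Osgood condition fails.}
For attractive kernels, \eqref{osgood} is also necessary.
\begin{theorem}\label{th:bu}
  Suppose \eqref{L}, \eqref{K} and $\int_0^1\frac{\mathrm dr}{rL(r)}<\infty$. Assume that there are $c_0,R_0>0$ and a scalar function $\lambda$ with
  \begin{align}\label{attr}
    K(x)=\lambda(x)\,x\quad\text{and}\quad\lambda(x)\ge c_0|x|^{-\alpha}L(|x|)\qquad\text{for }0<|x|\le R_0 .
  \end{align}
  Then for every $M>0$ there is $R>0$ such that $\tmax<\infty$ whenever $u_0$ satisfies \eqref{data}, is even and vanishes for $|x|>R$.
\end{theorem}

\begin{remark}
  \begin{enumerate}
    \item Let $p\ge0$, and let $K$ be odd, compactly supported, smooth away from $0$ and equal to $|\log|x||^p\,x/|x|^\alpha$ near $0$.
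      Taking $L(r)=C\log^p(C+1/r)$ with large $C$, we see that all solutions are global if and only if $p\le1$.
    \item In terms of $k(r)=r^{1-\alpha}L(r)$, \eqref{osgood} reads $\int_0^1\frac{\mathrm dr}{r^\alpha k(r)}=\infty$.
      For $\alpha=0$ this is the Osgood condition found by Bertozzi, Carrillo and Laurent \cite{BCL} for the equation without diffusion.
      A threshold of the same type for the Burgers equation with slightly supercritical dissipation is due to Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV}, who use moduli of continuity.
    \item That jumps can overcome a critical drift of any size is the mechanism behind Silvestre's H\"older estimates \cite{Sil} for $\alpha\le1$ and drifts in $C^{1-\alpha}$.
      If $\alpha>1$ or if $L$ is unbounded, the mass does not control $K*u$ in such a class, and we rely on the oddness of $K$ instead.
  \end{enumerate}
\end{remark}

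\paragraph{The fully parabolic case.}
Lastly, for $\tau>0$ we consider
\begin{align}\label{pp}
  \begin{cases}
    u_t+\Lambda u=-(uv_x)_x & \text{in }\R\times(0,T),\\
    \tau v_t=v_{xx}-v+u & \text{in }\R\times(0,T),\\
    u(\cdot,0)=u_0,\ v(\cdot,0)=v_0 & \text{in }\R .
  \end{cases}
\end{align}
As far as we know, global existence for such critical systems has so far required smallness conditions or logistic damping (see \cite{BG2}).
\begin{theorem}\label{th:pp}
  Let $\tau>0$ and let $u_0,v_0\in L^1(\R)\cap\bigcap_kH^k(\R)$ be nonnegative.
  Then \eqref{pp} has a global smooth solution, and $u$ and $v_x$ are bounded in $\R\times(0,\infty)$.
\end{theorem}

\paragraph{Plan of the paper.}
Section~\ref{sec:crit} contains the proof of Proposition~\ref{prop:crit}.
In Section~\ref{sec:gb} we estimate $Q$ and deduce Theorems~\ref{th:gb} and~\ref{th:fair}.
The same tools give Theorem~\ref{th:bu} in Section~\ref{sec:bu}, and Section~\ref{sec:pp} treats \eqref{pp}.

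In Sections~\ref{sec:crit}--\ref{sec:bu} we always assume \eqref{L}--\eqref{data}.
Unless stated otherwise, $c$, $C$ and $c_i$ are positive constants depending only on $n,\alpha,\sigma$, and $f\asymp g$ means $cg\le f\le Cg$.
We write $B_r=\{|y|<r\}$ and $\jp y=1+|y|$.

\section{Well-posedness and a local mass criterion: proof of Proposition~\ref{prop:crit}}\label{sec:crit}
We fix $\beta$ with $\max\{0,1-\alpha\}<\beta<\min\{1,2-\alpha-\sigma\}$.
By \eqref{L} and \eqref{K}, a smooth cut-off splits $K$ into a bounded Lipschitz function and a function $K_0\in L^1$ with $\|K_0(\cdot+z)-K_0\|_1\le C_K|z|^\beta$. Hence
\begin{align}\label{eq:hoelder}
  \|K*f\|_{C^\beta}\le C_K\big(\|f\|_1+\|f\|_\infty\big)\qquad\text{for all }f\in L^1\cap L^\infty .
\end{align}
This is enough for a duality argument.
\begin{lemma}\label{lm:unique}
  Two solutions with the same initial datum coincide as long as both exist.
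\end{lemma}
\begin{proof}
  Let $u,\tilde u$ be solutions on $[0,T]$. In this proof, constants may depend on them, on $K$ and on $T$.
  We put $f\defs u-\tilde u$, $b\defs K*u$ and
  \[
    N(t)\defs\sup\Big\{\int f(\cdot,t)\varphi \;\Big|\; \varphi\in C_b^\infty,\ \|\varphi\|_{C^\beta}\le1\Big\}\le 2M.
  \]
  Let $b_k$ be spatial mollifications of $b$. Given $t$ and such a $\varphi$, let $\phi$ be the bounded classical solution of the linear backward problem
  $\phi_s=\La\phi+b_k\cdot\nabla\phi$ for $s<t$, $\phi(\cdot,t)=\varphi$.

  The kernel $p_s$ of $e^{-s\La}$ satisfies $|\nabla p_1(y)|\le C\jp y^{-n-\alpha-1}$ (see \cite{BJ}).
  By scaling, $\int|y|^\beta|\nabla p_s(y)|\dd y=Cs^{-\theta}$ with $\theta\defs\frac{1-\beta}\alpha<1$.
  For fixed $(x,s)$, let $\xi'=-b_k(\xi,\cdot)$ and $\xi(s)=x$. Then $\psi(y,\cdot)\defs\phi(y+\xi,\cdot)$ solves
  \[
    \psi_s=\La\psi+\big(b_k(y+\xi,\cdot)-b_k(\xi,\cdot)\big)\cdot\nabla\psi .
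  \]
  Differentiating Duhamel's formula at $y=0$ and using \eqref{eq:hoelder}, we find
  \[
    \|\nabla\phi(\cdot,s)\|_\infty\le C(t-s)^{-\theta}+C\int_s^t(s'-s)^{-\theta}\|\nabla\phi(\cdot,s')\|_\infty\dd s' .
  \]
  The singular Gronwall lemma gives $\|\nabla\phi(\cdot,s)\|_\infty\le C(t-s)^{-\theta}$, uniformly in $k$. By \eqref{weak} and the oddness of $K$,
  \[
    \int f(\cdot,t)\varphi=\int_0^t\!\!\int f\,(b_k-b)\cdot\nabla\phi+\sum_{i=1}^n\int_0^t\!\!\int f\,K_i*(\tilde u\,\partial_i\phi).
  \]
  The first term vanishes as $k\to\infty$, and \eqref{eq:hoelder} applies to the second one.
  Thus $N(t)\le C\int_0^t(t-s)^{-\theta}N(s)\dd s$, which forces $N\equiv0$.
\end{proof}

To construct solutions, let $K^k$ be the convolution of $K$ with a standard even mollifier supported in $B_{1/k}$. Then $K^k\in C_b^\infty$ is odd and
\begin{align}\label{eq:Kk}
  |K^k(x)|+|x||\nabla K^k(x)|\le C|x|^{1-\alpha}L(|x|).
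\end{align}
For $|x|\ge2/k$, this follows from $L(r/2)\le2L(r)$.
For $|x|\le 2/k$, it follows from $K^k(0)=0$ and $|\nabla K^k(x)|\le Ck^{n+1}\int_{B_{3/k}}|K|\le Ck^\alpha L(1/k)$.

We choose nontrivial $u_{0k}\in C_c^\infty$ with $0\le u_{0k}\le\|u_0\|_\infty$, $\int u_{0k}\le M$ and $u_{0k}\to u_0$ in $L^1$.
For the kernel $K^k$, all derivatives of the drift are bounded in terms of the mass.
A standard fixed point argument therefore gives a global solution $u_k$ with datum $u_{0k}$, which belongs to $C^1([0,\infty);H^j)$ for all $j$.
We denote the associated function from \eqref{w} by $Q_k$.

The next lemma is a nonlinear maximum principle in the spirit of \cite{CC} and \cite{CV}.
Note that $r\mapsto r^nL(r)$ is an increasing bijection of $(0,\infty)$ by \eqref{L}.
\begin{lemma}\label{lm:max}
  There are $\eps,\eta>0$ such that the following holds. Let $Y(t)\defs\|u_k(\cdot,t)\|_\infty$ and define $R=R(t)$ by $YR^nL(R)=\eta$. Then for almost every $t>0$,
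  \begin{align}
    Y'&\le C\big(1+ML(R)\big)YR^{-\alpha},\label{eq:max1}\\
    Y'&\le -cYR^{-\alpha}\qquad\text{if }L(R)Q_k(R,t)\le2\eps .\label{eq:max2}
  \end{align}
\end{lemma}
\begin{proof}
  The function $Y$ is locally Lipschitz. Where it is differentiable, $Y'$ equals $\partial_tu_k$ at a maximum point of $u_k(\cdot,t)$, which we may take to be $0$. Thus
  \[
    Y'=-D+Y\int(\nabla\cdot K^k)u_k,\qquad\text{where}\quad D\defs c_{n,\alpha}\int\frac{Y-u_k(z,t)}{|z|^{n+\alpha}}\dd z\ge0 .
  \]
  We split
  \[
    \int(\nabla\cdot K^k)u_k=\int_{B_R}(\nabla\cdot K^k)(u_k-Y)+Y\int_{\partial B_R}K^k\cdot\frac z{|z|}+\int_{\R^n\setminus B_R}(\nabla\cdot K^k)u_k .
  \]
  Inside $B_R$ we have $|z|^{-\alpha}L(|z|)\le R^nL(R)|z|^{-n-\alpha}$, and outside $|z|^{-\alpha}L(|z|)\le R^{-\alpha}L(R)\Phi(z/R)$. So \eqref{eq:Kk} yields $c_1$, independent of $\eta$, with
  \[
    Y'\le-(1-c_1\eta)D+c_1\big(\eta+L(R)Q_k(R,t)\big)YR^{-\alpha}.
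  \]
  We set $c_2\defs\frac12c_{n,\alpha}|B_1|$, $\eta\defs\frac{\min\{1,c_2\}}{8c_1}$ and $\eps\defs\frac\eta4\min\{1,|B_1|\}$. Then \eqref{eq:max1} is immediate.
  If $L(R)Q_k(R,t)\le2\eps$, then $\int_{B_R}u_k\le\frac12|B_R|Y$ and hence
  \[
    D\ge c_{n,\alpha}R^{-n-\alpha}\int_{B_R}(Y-u_k)\ge c_2YR^{-\alpha}.
  \]
  Therefore $Y'\le(-\frac{c_2}2+2c_1\eta)YR^{-\alpha}\le-\frac{c_2}4YR^{-\alpha}$.
\end{proof}

\begin{lemma}\label{lm:limit}
  If $(u_k)$ is bounded in $L^\infty(\R^n\times(0,T))$, then it converges to a solution on $[0,T]$, in the bounded Lipschitz metric and uniformly in time.
\end{lemma}
\begin{proof}
  By \eqref{eq:hoelder}, the drifts $K^k*u_k$ are bounded in $C^\beta$.
  Hence \eqref{weak} shows that the $u_k$ are equicontinuous in time and, on testing with dilated cut-off functions, uniformly tight.
  So a subsequence converges in the stated sense to some $u$, and for each $t$ also weakly-$*$ in $L^\infty$.
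  As $K\in L^1+C_b$, the drifts converge to $K*u$ pointwise, and by \eqref{eq:hoelder} locally uniformly in space.
  We may thus pass to the limit in the time-integrated form of \eqref{weak}. By Lemma~\ref{lm:unique}, the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
  Let $\|u_0\|_\infty\le Y_0$. The right-hand side of \eqref{eq:max1} is a continuous function of $Y$,
  so $u_k\le2Y_0$ up to a time $T_0>0$ which depends on the datum only through $M$ and $Y_0$.
  Together with Lemmas~\ref{lm:unique} and~\ref{lm:limit}, this gives the first part.

  Now assume \eqref{eq:crit}, let $Y_0\defs\eta/(r^nL(r))$, and restart the approximation at time $t_*$.
  By Lemma~\ref{lm:limit}, $Q_k(r,\cdot)\to Q(r,\cdot)$ uniformly on $[t_*,t_*+T_0]$.
  Since $L$ is continuous, there is $r'<r$ such that on this interval $L(R)Q_k(R,\cdot)\le2\eps$ for all $R\in[r',r]$ and all large $k$.
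  By \eqref{eq:max2}, $\|u_k(\cdot,t)\|_\infty$ decreases whenever it lies in a certain right neighbourhood of $Y_0$.
  Hence $u_k\le Y_0$, and so $u\le Y_0$, on $[t_*,t_*+T_0]$. This step can be repeated indefinitely with the same $T_0$.
\end{proof}

\section{Global boundedness by leakage of mass: proofs of Theorems~\ref{th:gb} and~\ref{th:fair}}\label{sec:gb}
The function $\Phi$ is constant on $B_1$, and
\begin{align}\label{eq:Psi}
  \Phi\asymp\jp y^{-\alpha},\qquad \Psi(y)\defs-y\cdot\nabla\Phi(y)\asymp\min\{(|y|-1)_+,1\}^3\jp y^{-\alpha}.
\end{align}
Transport within the plateau $B_1$ does not change $w$, but jumps out of it do. This is the content of the following inequality, which is false for $\alpha=2$.
\begin{lemma}\label{lm:leak}
  We have $-\La\Phi\le C\Psi-c\Phi$ in $\R^n$.
\end{lemma}
\begin{proof}
  Every point of $\overline{B_1}$ is a global maximum point of the nonconstant function $\Phi$, so $\La\Phi>0$ there.
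  By continuity, $\La\Phi\ge c\ge c\Phi$ on a slightly larger ball. Outside that ball, $\Psi\asymp\Phi\asymp\jp y^{-\alpha}$.
  It remains to note that $|\La\Phi|\le C\jp y^{-\alpha}$.
  This follows by splitting the defining integral at distance $\jp y/2$ and using $|D^2\Phi|\le C\jp y^{-2}$ and $0\le\Phi\le1$.
\end{proof}

To examine a single scale, we rescale the solution. As in \cite{KN} and \cite{Sil}, we also use a moving frame.
Given a length $r>0$, a mass $\mu>0$ and a time $t$, we put
\begin{align}\label{eq:scale}
  \nu\defs\frac1{\mu L(r)},\qquad F(y)\defs\frac{r^{\alpha-1}}{L(r)}K(ry),\qquad
  U(y,s)\defs\frac{r^n}\mu\,u\big(rX(s)+ry,\;t+\nu r^\alpha s\big).
\end{align}
Here $X$ solves $X'(s)=\int\zeta(z)F(z)U(z,s)\dd z$, where $\zeta$ is a fixed smooth radial function with $0\le\zeta\le1$, $\zeta=0$ on $B_1$ and $\zeta=1$ outside $B_2$.
Since $\zeta F$ is bounded and Lipschitz, this ODE is uniquely solvable for every choice of $X(0)$. By \eqref{L} and \eqref{K},
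\begin{align}\label{eq:F}
  |F(y)|+|y||\nabla F(y)|\le\omega(|y|),\qquad\text{where}\quad\omega(\xi)\defs\xi^{1-\alpha}\max\{1,\xi^{-\sigma}\}.
\end{align}
After the usual symmetrisation (see \cite{SS}), \eqref{weak} becomes
\begin{align}\label{eq:id}
  \dds\int\varphi U=\int(\varphi_s-\nu\La\varphi)U+\NN(\varphi),\qquad
  \NN(\varphi)\defs-\frac12\iint H_\varphi(y,z)U(y)U(z)\dd y\dd z,
\end{align}
with
\[
  H_\varphi(y,z)\defs\nabla\varphi(y)\cdot\big(F(y-z)+\zeta(z)F(z)\big)+\nabla\varphi(z)\cdot\big(F(z-y)+\zeta(y)F(y)\big).
\]

We shall take $\varphi=\Phi(\cdot/\rho)$ with a shrinking radius $\rho$.
The difficulty is that $|D^2\varphi|$ is much larger than $|\nabla\varphi|$ near the edge $|y|=\rho$ of the plateau, so that mass located there needs a special weight.
We fix $q\in(0,1)$ with $q\ge\alpha+\sigma-1$. For $\rho\in[1,3]$ and $h\in(0,1]$, we let
\[
  \delta(y)\defs\big||y|-\rho\big|+h\qquad\text{and}\qquad e(y)\defs\min\{\delta(y),1\}^{-q}\jp y^{-\alpha}.
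\]
Note that $1+\delta\asymp\jp y$. None of the constants below depends on $r$, $\mu$, $\rho$ or $h$.

We call a positive function $g$ \emph{moderate} if $g(y')\asymp g(y)$ whenever $|y'-y|\le\delta(y)/2$.
The functions $\delta$, $\jp y$, $(|y|-\rho)_++h$ and $(\rho-|y|)_++h$ are moderate.
Indeed, each of the last two is $1$-Lipschitz and at $y$ equals either $\delta(y)$ or $h$, and in the second case its value at $y'$ is at most $3h/2$.
Products, powers and minima of moderate functions are moderate as well.
\begin{lemma}\label{lm:H}
  If $g$ is moderate and $|\nabla\varphi|+\delta|D^2\varphi|\le g/\jp y$, then
  \[
    |H_\varphi(y,z)|\le C\big(g(y)e(z)+g(z)e(y)\big)\qquad\text{for all }y\ne z .
  \]
\end{lemma}
\begin{proof}
  We will use twice that $|\zeta(z)F(z)|\le C\jp z^{1-\alpha}\le C\jp ze(z)$.

  Suppose first that $|y-z|\le\frac12\max\{\delta(y),\delta(z)\}$, say $|y-z|\le\delta(y)/2$.
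  Then $\jp y\asymp\jp z$, which takes care of the two terms containing $\zeta$.
  As $F$ is odd and $\xi\omega(\xi)$ is increasing, the other terms contribute
  \[
    \big|(\nabla\varphi(y)-\nabla\varphi(z))\cdot F(y-z)\big|
    \le\frac{Cg(y)}{\jp y\delta(y)}|y-z|\,\omega(|y-z|)
    \le\frac{Cg(y)}{\jp y}\,\omega(\delta(y)).
  \]
  If $\delta(y)\le1$, then $\jp y\asymp1$ and $\omega(\delta(y))\le\delta(y)^{-q}$. Otherwise $\delta(y)\asymp\jp y$.
  In both cases $\omega(\delta(y))\le C\jp ye(y)\le C\jp ye(z)$, as required.

  Now let $|y-z|>\frac12\max\{\delta(y),\delta(z)\}$. By symmetry, it suffices to show that
  \[
    |F(y-z)+\zeta(z)F(z)|\le C\jp ye(z).
  \]
  If $|z|\ge2|y|+4$, the left-hand side equals $|F(z)-F(z-y)|\le C|y||z|^{-\alpha}$.
  Otherwise $\jp z\le C\jp y$, and only $F(y-z)$ remains to be estimated.
  For $|y-z|\le1$ we have $\jp z\asymp1$ and $|F(y-z)|\le|y-z|^{-q}\le Ce(z)$.
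  For $|y-z|\ge1$ we have $c\jp z\le|y-z|\le C\jp y$, so that $|F(y-z)|\le|y-z|^{1-\alpha}\le C\jp y\jp z^{-\alpha}$.
\end{proof}

The radius $\rho$ will have to move faster when much mass is close to the edge. A second test function will show that it nevertheless does not travel far.
We fix $\chi\in C_c^\infty((-\frac12,\frac12);[0,1])$ with $\chi=1$ on $[-\frac14,\frac14]$ and define
\[
  \vartheta(\xi)\defs\frac{\chi(\xi)}{(\xi^2+h^2)^{q/2}},\qquad
  \Theta_\rho(y)\defs\int_{|y|-\rho}^\infty\vartheta,\qquad
  E\defs\int\vartheta(|y|-\rho)\,U\dd y,\qquad G\defs\int\Theta_\rho U .
\]
The function $E=E(\rho,s)$ is continuous, and Lipschitz in $\rho$.
\begin{lemma}\label{lm:Theta}
  The function $\Theta_\rho$ vanishes outside $B_{7/2}$ and on $B_{1/2}$ takes a constant value independent of $\rho$.
  It satisfies $\partial_\rho\Theta_\rho=|\nabla\Theta_\rho|=\vartheta(|y|-\rho)$ and
  \[
    0\le\Theta_\rho\le C,\qquad|\La\Theta_\rho|\le Ch^{-1-q}\jp y^{-\alpha},\qquad|H_{\Theta_\rho}(y,z)|\le Ce(y)e(z).
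  \]
  Moreover,
  \begin{align}\label{eq:e}
    e(y)\le C\big(\vartheta(|y|-\rho)+\jp y^{-\alpha}\big)\qquad\text{and}\qquad e(y)\le h^{-1}\jp y^{-\alpha}.
  \end{align}
\end{lemma}
\begin{proof}
  The bound for $\Theta_\rho$ holds because $q<1$.
  On the shell $||y|-\rho|\le\frac12$ we have $|\nabla\Theta_\rho|+\delta|D^2\Theta_\rho|\le C\delta^{-q}$, and elsewhere these derivatives vanish.
  Hence $\|\Theta_\rho\|_{C^2}\le Ch^{-1-q}$, which together with the compact support bounds $\La\Theta_\rho$.
  Also, Lemma~\ref{lm:H} applies with $g=Ce$.
  For the first inequality in \eqref{eq:e}, distinguish whether or not $||y|-\rho|\le\frac14$. The remaining claims are immediate.
\end{proof}

We can now quantify the loss of mass between two consecutive dyadic scales.
\begin{lemma}\label{lm:step}
  There are $s_0,\kappa\in(0,1)$, depending only on $n,\alpha,\sigma$, with the following property.
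  Let $r>0$, $\mu\ge1/L(r)$ and $\nu\defs1/(\mu L(r))$, and let $0\le t'<t<\tmax$ satisfy $t-t'=s_0\nu r^\alpha$.
  If $Q(2r,\cdot)\le\mu$ on $[t',t]$, then
  \[
    Q(r,t)\le(1-\kappa\nu)\,Q(2r,t').
  \]
\end{lemma}
\begin{proof}
  We fix $x\in\R^n$ and use \eqref{eq:scale} with $X(0)=x/r$. The assumptions give $\nu\le1$ and
  \begin{align}\label{eq:step:mass}
    \int\jp y^{-\alpha}U\le C\int\Phi(y/2)U\le C\qquad\text{for }s\in[-s_0,0].
  \end{align}
  By \eqref{eq:e}, therefore,
  \begin{align}\label{eq:step:e}
    \int eU\le C(E+1)\qquad\text{and}\qquad\int eU\le Ch^{-1}.
  \end{align}
  With $h$, $B$ and $s_0$ to be chosen in this order, we solve
  \[
    \rho'=-B\big(E(\rho,s)+1\big),\qquad\rho(0)=1,
  \]
  backwards in time. Let $[s_1,0]$ be the largest subinterval of $[-s_0,0]$ on which $\rho\le2$.

  We first estimate $W\defs\int\Phi(y/\rho)U$, writing $P\defs\int\Psi(y/\rho)U$.
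  Lemma~\ref{lm:H} applies to $\varphi=\Phi(\cdot/\rho)$ with
  \[
    g=C\min\{(|y|-\rho)_++h,1\}^3\jp y^{-\alpha}\le C\big(\Psi(y/\rho)+h^3\Phi(y/\rho)\big),
  \]
  where we used \eqref{eq:Psi}. So \eqref{eq:step:e} gives $|\NN(\varphi)|\le C(E+1)P+Ch^2W$.
  Since $\varphi_s=\frac{\rho'}\rho\Psi(y/\rho)$, we infer from \eqref{eq:id} and Lemma~\ref{lm:leak} that
  \[
    W'\le\Big(c_1-\frac B2\Big)(E+1)P+(c_1h^2-2c_2\nu)W\qquad\text{on }[s_1,0]
  \]
  with some $c_1\ge c_2>0$. We choose $h\defs(c_2\nu/c_1)^{1/2}\le1$. For every $B\ge2c_1$, we then have
  \begin{align}\label{eq:step:W}
    W'\le-c_2\nu W\qquad\text{on }[s_1,0].
  \end{align}

  Next we show that $s_1=-s_0$. As $\nu h^{-1-q}\le\nu h^{-2}=c_1/c_2$, it follows from \eqref{eq:id}, Lemma~\ref{lm:Theta}, \eqref{eq:step:mass} and \eqref{eq:step:e} that
  \[
    0\le G\le c_3\qquad\text{and}\qquad G'\le\rho'E+c_3(E^2+1)\qquad\text{on }[s_1,0],
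  \]
  with $c_3$ independent of $B$. For $B\defs\max\{2c_1,c_3+1\}$, we obtain $G'\le-E^2+c_3$ and hence $\int_{s_1}^0E^2\le2c_3$.
  By the Cauchy--Schwarz inequality,
  \[
    \rho(s_1)\le1+B\big(\sqrt{2c_3s_0}+s_0\big)<2
  \]
  once $s_0$ is fixed sufficiently small. Thus $s_1=-s_0$.

  Finally, $\mu W(0)=w(x,r,t)$ and $\mu W(-s_0)\le Q(2r,t')$.
  So \eqref{eq:step:W} proves the claim with $\kappa\defs1-\exp(-c_2s_0)$, because $\exp(-c_2s_0\nu)\le1-\kappa\nu$ by convexity.
\end{proof}

The times spent on the individual scales are summable, so the lemma can be iterated.
\begin{lemma}\label{lm:iter}
  Let $t_*\in(0,\tmax)$ and $r_j\defs2^{-j}((2^\alpha-1)t_*)^{1/\alpha}$ for $j\ge0$.
  Then there are $m_j\in(0,M]$ such that $Q(r_j,\cdot)\le m_j$ on $[t_*,\tmax)$ and
  \begin{align}\label{eq:iter}
    m_j\le m_{j-1}-\kappa\min\Big\{m_{j-1},\frac1{L(r_j)}\Big\}\qquad\text{for all }j\ge1 .
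  \end{align}
\end{lemma}
\begin{proof}
  Let $t_j\defs\sum_{i=1}^jr_i^\alpha<t_*$ and $m_j\defs\sup_{t\in[t_j,\tmax)}Q(r_j,t)$.
  For $j\ge1$ and $t\ge t_j$, we apply Lemma~\ref{lm:step} with $r=r_j$ and $\mu=\max\{m_{j-1},1/L(r_j)\}$.
  This is possible since $t'\ge t-r_j^\alpha\ge t_{j-1}$.
  It gives $m_j\le(1-\kappa\nu)m_{j-1}$, which is \eqref{eq:iter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gb}]
  We fix $t_*\in(0,\tmax)$. Summing \eqref{eq:iter} and using $m_j\le m_{j-1}$, we find
  \[
    \sum_{j\ge1}\frac{\min\{L(r_j)m_j,1\}}{L(r_j)}\le\frac M\kappa .
  \]
  On the other hand, $\sum_j1/L(r_j)=\infty$ by \eqref{osgood} and the monotonicity of $L$. Hence $L(r_j)m_j\le\eps$ for infinitely many $j$.
  Since $r_j^nL(r_j)\to0$, one of these radii satisfies both conditions in \eqref{eq:crit}, and Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fair}]
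  We fix any admissible $\sigma=\sigma(\alpha)$ and let $t_*>0$.
  By \eqref{eq:Kk}, Lemma~\ref{lm:iter} applies to $u_k$ with $L\equiv c_1A$.
  According to \eqref{eq:iter}, $m_j\le1/(c_1A)$ after at most $1+c_1AM/\kappa$ steps, and from then on each step reduces $m_j$ by the factor $1-\kappa$. Therefore
  \[
    AQ_k(r,t)\le\eps\qquad\text{for all }t\ge t_*\text{ and }r\le r_*\defs\exp(-C(1+AM))\,t_*^{1/\alpha}.
  \]
  In Lemma~\ref{lm:max} we now have $R=(\eta/(AY))^{1/n}$.
  So \eqref{eq:max2} says that $(R^\alpha)'\ge c_2$ for almost all $t\ge t_*$ with $R(t)\le r_*$.
  It follows that $R^\alpha(2t_*)\ge\min\{r_*^\alpha,c_2t_*\}$, which is the claimed estimate for $u_k$ at time $2t_*$.
  Together with \eqref{eq:max1}, it bounds $u_k$ uniformly, and Lemma~\ref{lm:limit} transfers it to $u$.
\end{proof}

\section{Blow-up by repeated contraction: proof of Theorem~\ref{th:bu}}\label{sec:bu}
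In this section we assume \eqref{attr}, and constants may also depend on $c_0$.
We consider an even datum, so that $u$ is even by Lemma~\ref{lm:unique}.
We use \eqref{eq:scale} with $\mu=M$, $4r\le R_0$ and $X\equiv0$.
Then $U(\cdot,s)$ is an even probability density, and by \eqref{L},
\begin{align}\label{eq:Fattr}
  F(y)=\tilde\lambda(y)\,y\quad\text{with}\quad\tilde\lambda(y)\ge\frac{c_0}{16}\qquad\text{for }0<|y|\le4 .
\end{align}
As in \cite{BCKZ}, we measure concentration by a bump function. Let
\[
  \Gamma_\rho(y)\defs\Big(1-\frac{|y|^2}{\rho^2}\Big)_+^4,\qquad
  P\defs\int|y||\nabla\Gamma_\rho|\,U\qquad\text{and}\qquad
  J(r,t)\defs\frac1M\int(1-\Gamma_r)\,u(\cdot,t).
\]
If most of the mass is near the origin, attraction gives the interaction term a sign.
\begin{lemma}\label{lm:attr}
  There is $c_1>0$ such that if $\rho\in[1,3]$, $h\in(0,1]$ and $\int_{|y|\ge1/8}U\le a\le\frac12$, then
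  \[
    \NN(\Gamma_\rho)\ge\big(c_1-C(E+a)\big)P-Ch^2\qquad\text{and}\qquad\NN(\Theta_\rho)\ge c_1E-C(E+a)^2 .
  \]
\end{lemma}
\begin{proof}
  Let $\varphi\in\{\Gamma_\rho,\Theta_\rho\}$ and $\psi\defs-y\cdot\nabla\varphi=|y||\nabla\varphi|$. We split the integral in $\NN(\varphi)$ into three parts.

  On $B_{1/4}\times B_{1/4}$, the function $H_{\Theta_\rho}$ vanishes.
  Since $D^2\Gamma_\rho\le-\frac13\mathrm{Id}$ on $B_{1/4}$, \eqref{eq:Fattr} gives $-H_{\Gamma_\rho}\ge c|y-z|^2$ there.
  As $U$ is even, this part contributes at least $c\int_{B_{1/4}}|y|^2U\ge c\int_{B_{1/4}}\psi U$ to $\NN(\Gamma_\rho)$.

  Next we consider $|y|\ge\frac14$, $|z|<\frac18$, together with the region obtained by exchanging $y$ and $z$.
  Here $\zeta(z)=0$ and $y\cdot(y-z)\ge|y|^2/2$, so \eqref{eq:Fattr} shows that $-\nabla\varphi(y)\cdot F(y-z)\ge c\psi(y)$.
  In the second summand of $H_\varphi$ we may replace $\zeta(y)$ by $1$, because $\int_{B_{1/8}}\nabla\varphi\,U=0$.
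  By \eqref{eq:F}, $|\nabla\varphi(z)\cdot(F(y)-F(y-z))|\le C\psi(z)$. So this part contributes at least
  \[
    c\int_{|y|\ge1/4}\psi U-Ca\int_{B_{1/8}}\psi U .
  \]
  The first two parts thus add up to at least $(c_1-Ca)P$ for $\Gamma_\rho$, and to at least $c_1E$ for $\Theta_\rho$.

  For the remaining pairs, $|y|,|z|\ge\frac18$.
  By \eqref{eq:e}, $\int_{|y|\ge1/8}eU$ is bounded both by $C(E+a)$ and by $h^{-1}$.
  In view of Lemma~\ref{lm:Theta}, the contribution to $\NN(\Theta_\rho)$ is at least $-C(E+a)^2$.
  To $\Gamma_\rho$ we apply Lemma~\ref{lm:H} with $g=C((\rho-|y|)_++h)^3$, which is at most $C(\psi+h^3)$ for $|y|\ge\frac18$.
  The contribution to $\NN(\Gamma_\rho)$ is therefore at least $-C(E+a)P-Ch^2$.
\end{proof}

This leads to a converse of Lemma~\ref{lm:step}.
\begin{lemma}\label{lm:contract}
  There are $a_0,\nu_0\in(0,\frac12)$ and $C_*>0$ with the following property.
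  Suppose that $\tmax=\infty$, $4r\le R_0$, $\nu\defs1/(ML(r))\le\nu_0$ and $J(2r,t)\le a_0$.
  Then there is $t'\in[t,t+C_*\nu r^\alpha]$ with
  \[
    J(r,t')\le J(2r,t)+C_*\nu .
  \]
\end{lemma}
\begin{proof}
  With $c_1$ from Lemma~\ref{lm:attr}, let $h\defs\sqrt\nu$ and $S\defs2/c_1$. For $B$ and $a\in(0,\frac12]$ to be chosen, we solve
  \[
    \rho'=-c_1+B\big(E(\rho,s)+a\big),\qquad\rho(0)=2,
  \]
  and put $Z\defs\int(1-\Gamma_\rho)U$ and $a_0\defs a/1200$. Then $Z(0)=J(2r,t)\le a_0$.
  Let $[0,s_1]$ be the largest subinterval of $[0,S]$ on which $\rho\in[1,3]$ and $Z\le a/576$.
  Since $1-\Gamma_\rho\ge1/576$ outside $B_{1/8}$, Lemma~\ref{lm:attr} applies on $[0,s_1]$.
  Together with \eqref{eq:id} and Lemma~\ref{lm:Theta}, it gives
  \begin{align*}
    -Z'&\ge\Big(\frac{\rho'}\rho+c_1-C(E+a)\Big)P-C\nu,\\
    G'&\ge(\rho'+c_1)E-C(E+a)^2-Ch^{1-q}.
  \end{align*}
  As $\frac{\rho'}\rho+c_1\ge\frac B3(E+a)$, we can fix $B$, independently of $a$ and $\nu$, such that
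  \[
    Z'\le c_2\nu\qquad\text{and}\qquad G'\ge E^2-C(a^2+h^{1-q})\qquad\text{on }[0,s_1].
  \]
  The function $G$ differs by at most $Ca$ from the constant value of $\Theta_\rho$ on $B_{1/2}$. Hence $\int_0^{s_1}E^2\le C(a+h^{1-q})$.

  We now fix first $a$ and then $\nu_0$ so small that this implies $B\int_0^{s_1}(E+a)\le\frac12$, and that $c_2S\nu_0\le a_0$.
  Then $Z\le a/600$ and $\rho(s)\le\frac52-c_1s$ on $[0,s_1]$.
  This excludes each of the possibilities $Z(s_1)=a/576$, $\rho(s_1)=3$ and $s_1=S$. Thus $\rho(s_1)=1$.
  The claim follows with $t'\defs t+\nu r^\alpha s_1$ and $C_*\defs S\max\{1,c_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bu}]
  Let $r_j\defs2^{-j}r_0$ and $\nu_j\defs1/(ML(r_j))$. Since \eqref{osgood} fails, we can choose $r_0\le R_0/4$ so small that
  \[
    \sum_{j\ge1}\nu_j\le\min\Big\{\nu_0,\frac{a_0}{2C_*}\Big\}.
  \]
  We then take $R>0$ with $1-\Gamma_{r_0}\le a_0/2$ on $B_R$, so that $J(r_0,0)\le a_0/2$.

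  If $\tmax$ were infinite, Lemma~\ref{lm:contract} would inductively provide a bounded sequence of times $t_j$ with $J(r_j,t_j)\le a_0$.
  Then $\int_{B_{r_j}}u(\cdot,t_j)\ge M/2$ for all $j$. This is impossible, because $u$ is bounded on bounded time intervals.
\end{proof}

\begin{remark}
  The same argument shows that the growth allowed by Theorem~\ref{th:fair} does occur.
  Let $K=x/|x|^\alpha$ with $\alpha\in[1,2)$, and let $u_0/M$ be a fixed bounded, even, compactly supported probability density.
  For large $M$, Lemma~\ref{lm:contract} can be applied at least $cM$ times in succession, whence $\sup_t\|u(\cdot,t)\|_\infty\ge\exp(cM)\|u_0\|_\infty$.
\end{remark}

\section{Global boundedness due to a bounded drift: proof of Theorem~\ref{th:pp}}\label{sec:pp}
Now $n=\alpha=1$, and constants may depend on $\tau$, $u_0$ and $v_0$. For $k\ge2$, the usual commutator estimate yields
\begin{align*}
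  \ddt\|u\|_{H^k}^2&\le C_k\|v_{xx}\|_\infty\|u\|_{H^k}^2+C_k\|u\|_\infty\|u\|_{H^k}\|v\|_{H^{k+2}},\\
  \tau\ddt\|v\|_{H^{k+1}}^2+\|v\|_{H^{k+2}}^2&\le\|u\|_{H^k}^2 .
\end{align*}
The standard energy method thus provides a unique maximal solution of \eqref{pp} which is continuous on $[0,\tmax)$ with values in every $H^k$.
It persists as long as $\|u\|_\infty+\|v_{xx}\|_\infty$ remains bounded.
Both components are nonnegative, $\|u\|_1=M\defs\|u_0\|_1$ and $\|v\|_1\le\max\{M,\|v_0\|_1\}$.

As noted in \cite{CF}, the mass bound and the equation for $v$ alone just fail to control $\|v_x\|_\infty$.
Here the gap can be closed because the equation for $u$ is of first order.
\begin{lemma}\label{lm:v}
  For all $t\in(0,\tmax)$,
  \[
    \|v_x(\cdot,t)\|_\infty\le C\qquad\text{and}\qquad\|v_{xx}(\cdot,t)\|_\infty\le C\Big(1+\sup_{s\le t}\|u(\cdot,s)\|_\infty\Big).
  \]
\end{lemma}
\begin{proof}
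  Let $\mathcal G\defs(1-\partial_x^2)^{-1}$, $\mathcal S(t)\defs\exp(t(\partial_x^2-1)/\tau)$ and $z\defs v-\mathcal Gu$.
  Then $\|z\|_1\le C$ and $\|(\mathcal Gu)_x\|_\infty\le M/2$. For $0\le t'<t$,
  \begin{align}\label{eq:z}
    z(t)=\mathcal S(t-t')z(t')+\int_{t'}^t\mathcal S(t-s)\mathcal G\big(\Lambda u+(uv_x)_x\big)(s)\dd s .
  \end{align}
  The operators $\partial_x\mathcal G\Lambda$ and $\partial_x^2\mathcal G$ have bounded symbols.
  By Fourier inversion, their compositions with $\mathcal S(t)$ map $L^1$ to $L^\infty$ with norm at most $Ct^{-1/2}$.
  Likewise, $\|\partial_x\mathcal S(t)\|_{L^1\to L^\infty}\le Ct^{-1}$. Taking $t'=(t-h)_+$ in \eqref{eq:z}, we obtain
  \[
    \|v_x(\cdot,t)\|_\infty\le C(1+h^{-1})+Ch^{1/2}\Big(1+\sup_{s\le t}\|v_x(\cdot,s)\|_\infty\Big)\qquad\text{for all }h>0 .
  \]
  A small fixed $h$ gives the first claim.

  On $L^\infty$, the operator $\partial_x^2\mathcal G=\mathcal G-1$ is bounded, while $\Lambda\mathcal S(t)$ and $\partial_x\mathcal S(t)$ have norm at most $Ct^{-1/2}\exp(-t/\tau)$.
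  So the second claim follows from the first one and \eqref{eq:z} with $t'=0$.
\end{proof}

With a bounded drift, the mass accumulation function satisfies a scalar differential inequality, which yields a H\"older bound.
\begin{lemma}\label{lm:w}
  There are $c_1,\theta>0$ such that $w(x,r,t)\le M\big(\frac r{r+c_1t}\big)^\theta$ for all $x\in\R$, $r>0$ and $t\in(0,\tmax)$.
\end{lemma}
\begin{proof}
  We have $|\Phi'|\le\Psi$ and $rw_r=\int\Psi(\frac{y-x}r)u(y,t)\dd y$. Hence Lemmas~\ref{lm:leak} and~\ref{lm:v} show that
  \[
    w_t\le c_1w_r-\frac{c_2}r\,w .
  \]
  Integration along $s\mapsto(r+c_1(t-s),s)$ gives the claim with $\theta\defs c_2/c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pp}]
  By Lemma~\ref{lm:v}, it suffices to bound $u$. Suppose that $u$ is unbounded and fix $t_*\in(0,\tmax)$.
  For every large $Y$, there is a first time $t>t_*$ at which $u$ attains the value $Y$, say at the point $x$.
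  There we have $0\le u_t=-\Lambda u-uv_{xx}$, so Lemma~\ref{lm:v} gives $\Lambda u(x,t)\le c_3Y^2$ with $c_3$ independent of $Y$.
  On the other hand, since $c_{1,1}=1/\pi$,
  \[
    \Lambda u(x,t)\ge\frac{2rY-w(x,r,t)}{\pi r^2}\qquad\text{for all }r>0 .
  \]
  With $c_4\defs1/(\pi c_3)$ and $r\defs c_4/Y$, the two inequalities imply $w(x,r,t)\ge c_4$.
  As $Y\to\infty$, this contradicts Lemma~\ref{lm:w}.
\end{proof}

\end{document}
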